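\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\para}[1]{\smallskip\noindent$\bullet$ \emph{#1.}\ }
\numberwithin{equation}{section}

\begin{document}

\title[Sharp description of bulk states]{Sharp description of quantum Hall bulk states: uniformity in the Landau level, and rough edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Landau Hamiltonian on a half-plane with a Dirichlet edge. Hislop, Popoff and Soccorsi found the leading asymptotics of a fixed band function near its Landau level, and used it to bound the current of bulk states and their mass near the edge. We prove formulas for the band functions and their derivatives which hold for all bands, with absolute constants, throughout the region where the classical orbit avoids the edge. Their relative error is exponentially small. They give the optimal current and localization bounds at every level. At the lowest level we then remove translation invariance. For an arbitrary boundary and an arbitrary non-negative potential, both confined to a layer of width $a$, the current at height $\delta$ above the level is $-2\delta\sqrt{|\log\delta|}$ up to an error of about $2a\delta$, and the spectrum is purely absolutely continuous up to height $ce^{-a^2}$. The error term is optimal, and there is no such theorem at the higher levels.
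\end{abstract}

\maketitle
\tableofcontents

\noindent{\bf AMS Mathematics Subject Classification:} 35J10, 81Q10, 35P20.\\
{\bf Keywords:} magnetic Schr\"odinger operators, band functions, thresholds, Mourre estimate.

\section{Introduction}

An electron in a unit magnetic field on the plane has energy equal to one of the Landau levels $E_n=2n-1$, $n\ge1$. A wall fills the gaps between these levels with \emph{edge states}, which run along the wall. Their current, its stability under weak disorder, and the absolute continuity of the spectrum are well understood at energies away from the levels \cite{DBP,FGW,HS}. For a Neumann wall, Mourre estimates in windows where the current is weak are proved in \cite{RS}. Topological arguments give gap filling for imperfect boundaries \cite{LT}, and the presence of absolutely continuous edge spectrum \cite{BW,BY}.

Close to a Landau level one meets \emph{bulk states}, which are slow and live far from the wall. Hislop, Popoff and Soccorsi \cite{HPS} made this quantitative for a fixed level and a straight wall; see also \cite{Iv}. Their asymptotics of the band functions were then used for the limiting absorption principle \cite{PS} and for the spectral shift function \cite{BM}. Analogues are known for magnetic steps \cite{HPRS} and Iwatsuka fields \cite{MP1,MP2}. In these works the level is fixed, and the bulk states are those of a translation invariant operator. This article removes the first restriction. It removes the second at the lowest level, and shows that this cannot be done at the other levels.

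Throughout, $C$, $c$ and the constants in $\cO(\cdot)$ and $\asymp$ are absolute, unless a subscript shows a dependence. We write $L:=|\log\delta|$.

\subsection{The straight edge}\

\para{Band functions}
Let $H:=-\partial_x^2+(-i\partial_y-x)^2$ on $\{x>0\}$, with Dirichlet condition. The Fourier transform in $y$ decomposes $H$ into the Dirichlet operators $-\partial_x^2+(x-k)^2$ on $(0,\infty)$, $k\in\R$. Their eigenvalues $\lambda_n(k)$ are analytic and decrease strictly from $+\infty$ to $E_n$ \cite{DBP}. Let $u_n(\cdot,k)$ be the real normalized eigenfunction with $u_n'(0,k)>0$, extended by zero to $x<0$. We recall Hadamard's formula $\lambda_n'(k)=-u_n'(0,k)^2$ \cite[Section 3.1]{HPS}, and put
$$\omega_n(k):=\lambda_n(k)-E_n .$$
Let $\Psi_n$ be the normalized eigenfunction of $h:=-\partial_t^2+t^2$ on $\R$ with eigenvalue $E_n$ that is positive near $+\infty$. Put $F_n(t):=\int_t^\infty\Psi_n^2$ and $\gamma_n^2:=(2^{n-1}(n-1)!\sqrt\pi)^{-1}$.

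\para{Bulk states}
For $0<\delta<2$ define $k_n(\delta)$ by $\omega_n(k_n(\delta))=\delta$. The bulk space $X_{n,\delta}$ consists of the states whose partial Fourier transform is $\varphi_n(k)u_n(x,k)$, with $\varphi_n\in L^2(k_n(\delta),\infty)$. The current operator is $J:=i[H,y]=2(-i\partial_y-x)$. With this normalization the current of such a state is $\int\lambda_n'|\varphi_n|^2$, which is the quantity estimated in \cite{HPS}. The largest current, and the largest mass within distance $s$ of the edge, of a normalized state in $X_{n,\delta}$ are
$$j_n(\delta):=\sup_{k>k_n(\delta)}|\lambda_n'(k)|,\qquad M_n(\delta,s):=\sup_{k>k_n(\delta)}\int_0^su_n(x,k)^2\rd x .$$
It is proved in \cite{HPS} that, for fixed $n$ and $k\to\infty$,
\begin{equation}\label{old1}
\omega_n(k)=\gamma_n^2(2k)^{E_n}e^{-k^2}\big(1+\cO_n(k^{-2})\big),\qquad \lambda_n'(k)=-2k\,\omega_n(k)\big(1+\cO_n(k^{-2})\big),
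\end{equation}
and that, for fixed $n$, fixed $\epsilon\in(0,1)$ and $\delta\downarrow0$,
\begin{equation}\label{old2}
j_n(\delta)\le2\delta\sqrt L+\cO_n\Big(\frac{\delta\log L}{\sqrt L}\Big),\qquad M_n\big(\delta,(1-\epsilon)\sqrt L\big)=\cO_{n,\epsilon}\big(\delta^{\epsilon^2}L^{(1-\epsilon^2)E_n/2}\big).
\end{equation}

\subsection{Rough edges}
An \emph{edge of width} $a\ge0$ is a pair $(\Omega,V)$, with $\Omega\subset\R^2$ open, such that
$$\{x>0\}\subset\Omega\subset\{x>-a\},\qquad 0\le V\in L^1_{\rm loc}(\Omega),\qquad V=0\ \text{ for }x>0 .$$
No regularity, connectedness or smallness is assumed. Let $H_{\Omega,V}$ be the operator defined by the closure of the form of $-\partial_x^2+(-i\partial_y-x)^2+V$ on $C_0^\infty(\Omega)$, and put
$$T:=H_{\Omega,V}-1\ge0,\qquad \dP_\delta:=\mathbf 1_{[0,\delta]}(T).$$
For the straight edge $\Ran\dP_\delta=X_{1,\delta}$. In general there are no band functions.

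\subsection{Main results and outline}
The classical orbit of energy $E_n$ centred at $x=k$ avoids the wall when $k>\sqrt{E_n}$. For $k\ge\sqrt{E_n}$ put
$$p:=\sqrt{k^2-E_n},\qquad S:=\int_{\sqrt{E_n}}^k\sqrt{t^2-E_n}\rd t,\qquad \kappa_n:=\gamma_n^2(E_n/e)^{E_n/2}.$$
By Stirling's formula, $\kappa_n\to1/\pi$.

\begin{theorem}\label{T1}
For all $n\ge1$ and all $k\ge\sqrt{E_n}$ we have $\omega_n(k)\asymp e^{-2S}$, and
\begin{enumerate}[i)]
\item $\displaystyle\frac1{\omega_n(k)}=\int_{\sqrt{E_n}}^k\frac{\mathrm dt}{\Psi_n(t)^2}-\log\frac k{\sqrt{E_n}}+\cO(1)$;
\item $\displaystyle\big(1-C\omega_n(k)\big)\frac{\omega_n(k)^2}{\Psi_n(k)^2}\le-\lambda_n'(k)\le\frac{\omega_n(k)^2}{\Psi_n(k)^2}$;
\item $\|u_n(\cdot,k)-\Psi_n(k-\cdot)\|_{L^2(\R)}^2\le C\omega_n(k)$;
\item if $S\ge1$, then $\omega_n(k)=\kappa_ne^{-2S}(1+\cO(S^{-1}))$ and $\lambda_n'(k)=-2\kappa_np\,e^{-2S}(1+\cO(S^{-1}))$.
\end{enumerate}
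\end{theorem}

The relative error in i) and ii) is $\cO(e^{-2S})$. For fixed $n$ this is $\cO_n(k^{2n-1}e^{-k^2})$, in place of $\cO_n(k^{-2})$ in \eqref{old1}. Comparing logarithmic derivatives and limits at infinity, one finds
\begin{equation}\label{Delta}
\kappa_ne^{-2S}=\gamma_n^2(2k)^{E_n}e^{-k^2-\Delta},\qquad \Delta:=\int_k^\infty\frac{E_n^2\rd t}{t\big(t+\sqrt{t^2-E_n}\big)^2}\in\Big[\frac{E_n^2}{8k^2},\frac{E_n^2}{2k^2}\Big].
\end{equation}
So iv) contains \eqref{old1}, and shows that the leading term of \eqref{old1} is correct only for $k\gg n$. Part iv) itself is an asymptotic formula whenever $\omega_n(k)\to0$.

\begin{remark}
First order formulas for the shift of a fixed eigenvalue by a distant wall go back to \cite{HJ}. See \cite{Ga} for rigorous expansions, and \cite{HKN} for the radial oscillator. The logarithm in i) is the counterpart of the two-instanton logarithm of \cite{ZJ}. Part iv) is what the uniform asymptotics of parabolic cylinder functions \cite{Ol59,DGRS} lead one to expect. The point of the theorem is the exponential accuracy of i) and ii), with constants independent of $n$.
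\end{remark}

Let $p_n(L)>0$ be the solution $p$ of $\int_0^p2q^2(q^2+E_n)^{-1/2}\rd q=L$.

\begin{theorem}\label{T2}
For all $n\ge1$ and $0<\delta<2$,
$$j_n(\delta)\asymp\delta\Big(\big(\log\tfrac4\delta\big)^{1/2}+n^{1/6}\big(\log\tfrac4\delta\big)^{1/3}\Big).$$
There is an absolute $\delta_0>0$ such that $j_n(\delta)=2\delta\,p_n(L)(1+\cO(L^{-1}))$ for all $n$ and $\delta\le\delta_0$.
\end{theorem}

The law $2\delta\sqrt L$ of \eqref{old2} therefore holds only for $n\ll L$. For $n\gg L\gg1$ it is replaced by $\delta(12\sqrt{E_n}\,L)^{1/3}$.

\begin{theorem}\label{T3}
For all $n\ge1$, $0<\delta<2$ and $s\ge0$,
$$\big|M_n(\delta,s)^{1/2}-F_n(k_n(\delta)-s)^{1/2}\big|\le C\sqrt\delta .$$
For fixed $n$ and $\epsilon\in(0,1)$, as $\delta\downarrow0$, we have $M_n(\delta,(1-\epsilon)\sqrt L)\asymp_{n,\epsilon}\delta^{\epsilon^2}L^{(1-\epsilon)E_n/2-1}$.
\end{theorem}

At the lowest level, none of this depends on the edge being straight.

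\begin{theorem}\label{T4}
There is an absolute $c_0>0$ such that, for every edge of width $a$ and every $0<\delta\le c_0e^{-a^2}$, the following hold.
\begin{enumerate}[i)]
\item $\displaystyle\Big\|\dP_\delta\Big(J+2T\sqrt{|\log T|}\Big)\dP_\delta\Big\|\le\delta\Big(2a+C\,\frac{a+\log L}{\sqrt L}\Big)$.
\item If $\psi\in\Ran\dP_\delta$ and $s\ge1$, then $\int_{x<s-a}|\psi|^2\le C\,F_1(k_1(\delta)-s)\,\|\psi\|^2$.
\item The spectrum of $H_{\Omega,V}$ contains $[1,1+c_0e^{-a^2})$ and is purely absolutely continuous there.
\end{enumerate}
\end{theorem}

By i) and iii), the largest current on $\Ran\dP_\delta$ is $2\delta\sqrt L+\cO((1+a)\delta)$ for \emph{every} edge. For $a=0$, i) is a two-sided form of the first bound in \eqref{old2} for $n=1$. Part ii) is, up to a constant, the tail given by Theorem \ref{T3} for a straight wall at $x=-a$. The error term, the energy range and the restriction to the lowest level are sharp in the following sense.

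\begin{proposition}\label{P5}\
\begin{enumerate}[i)]
\item For each $a\ge1$ and for arbitrarily small $\delta$, there is an edge of width $a$ for which the norm in Theorem \ref{T4} i) is at least $(2a-C)\delta$.
\item For each large $a$, some edge of width $a$ carries a state with energy below $1+e^{-a^2+Ca}$ and with \emph{positive} current.
\item Every countable subset of $[E_2,\infty)$ consists of eigenvalues of $H_{\Omega,0}$ for some edge of width $3$, with eigenfunctions supported in $\{x<0\}$.
\end{enumerate}
\end{proposition}

Part ii) concerns the sign of the current. We do not determine the largest interval of purely absolutely continuous spectrum.

Theorem \ref{T1} is proved in Sections \ref{S2} and \ref{S3}, from two exact sum rules. Theorems \ref{T2} and \ref{T3} follow in Section \ref{S4}. Section \ref{S5} treats rough edges and rests on two observations. A virial identity, which needs no boundary regularity, shows that the speed is twice the excess energy times the distance to the edge. Operator monotonicity then identifies this distance with $\sqrt{|\log T|}$.

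\subsection{Dependence on the field strength}
For a field of strength $b$, energies are multiplied by $b$, currents by $b^{1/2}$ and lengths by $b^{-1/2}$. At fixed energy and $b\downarrow0$ the index $n$ is of order $1/b$, and Theorems \ref{T1}--\ref{T3} remain applicable. For a layer of width $\ell$, Theorem \ref{T4} covers the energies in $[b,b+c_0be^{-b\ell^2})$.

\section{Uniform asymptotics of the band functions}\label{S2}

In Sections \ref{S2} and \ref{S3} we drop the index $n$ from $E_n,\Psi_n,F_n,\lambda_n,\omega_n$. For $k\ge\sqrt E$ we put
$$P:=(p^2+E^{1/3})^{1/2},\qquad I(k):=\int_{\sqrt E}^k\Psi^{-2}.$$

\subsection{Hermite functions}
We use two classical facts, from \cite{Mu} and \cite[Theorem 8.22.9]{Sz}:
\begin{gather}
\Psi_m(t)^2\le C\big(|t^2-E_m|+E_m^{1/3}\big)^{-1/2}\qquad(m\ge1,\ t\in\R),\label{H1}\\
m^{1/12}\Psi_m\big(\sqrt{E_m}+2^{-1/2}m^{-1/6}s\big)\to2^{1/4}\operatorname{Ai}(s)\quad\text{locally uniformly, as }m\to\infty.\label{H2}
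\end{gather}
Within distance $Bm^{-1/6}$ of $\sqrt{E_m}$, \eqref{H1} and the differential equation give $\Psi_m=\cO(m^{-1/12})$ and $\Psi_m''=\cO_B(m^{1/4})$. By interpolation,
\begin{equation}\label{H3}
\Psi_m'(t)=\cO_B(m^{1/12})\qquad\text{for }|t-\sqrt{E_m}|\le Bm^{-1/6}.
\end{equation}
The zeros of $\Psi_{n+1}$ are the eigenvalues of the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{j/2}$, $1\le j<n$. The largest one, $z_n$, thus satisfies $0\le z_n\le\sqrt{2n-2}<\sqrt E$. By interlacing, $\Psi>0$ on $[\sqrt E,\infty)$.

\begin{lemma}\label{LH}
For $k\ge\sqrt E$,
$$\Psi(k)^2\asymp P^{-1}e^{-2S},\qquad 1+I(k)\asymp e^{2S},\qquad \int_{\sqrt E}^k\frac{2F}{\Psi^2}=\log\frac k{\sqrt E}+\cO(1).$$
If $S\ge1$, then $\Psi(k)^2=\frac{\kappa_n}{2p}e^{-2S}(1+\cO(S^{-1}))$ and $I(k)=\kappa_n^{-1}e^{2S}(1+\cO(S^{-1}))$.
\end{lemma}

\begin{proof}
From $S=\int_0^pq^2(q^2+E)^{-1/2}\rd q$ we get
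\begin{equation}\label{Sp}
\frac{p^3}{3k}\le S\le\frac{p^3}{2k}.
\end{equation}
Suppose $S\le1$. Then $p^2\le CE^{1/3}$, so $P\asymp n^{1/6}$ and $k-\sqrt E\le Cn^{-1/6}$. By \eqref{H2}, and by positivity for bounded $n$, we have $\Psi(k)^2\asymp n^{-1/6}$. Since $F\le1$, the three claims hold in this region.

Suppose $S\ge1$. Then $p^2\ge E^{1/3}$, so $P\asymp p$. The Liouville--Green theorem \cite[Ch.~6, Theorem 2.1]{Ol} says that the decaying solution of $f''=p^2f$ is a multiple of $p^{-1/2}e^{-S}(1+\theta)$, with $|\theta|\le e^{\mathcal V/2}-1$ and $\mathcal V=\int_k^\infty|p^{-1/2}(p^{-1/2})''|$. Here
$$\mathcal V\le\frac54\int_k^\infty\frac{t^2}{p(t)^5}\rd t\le\frac{5k}{8p^3}\le\frac5{16S}.$$
The multiple is fixed by \eqref{Delta} and $\Psi(t)^2\sim\gamma_n^2(2t)^{E-1}e^{-t^2}$ as $t\to\infty$. This proves both claims on $\Psi^2$. Integrating $\Psi^{-2}$ with $\mathrm dS=p\rd k$ proves both claims on $I$. One integration by parts gives $F=\frac{\kappa_n}{4p^2}e^{-2S}(1+\cO(k/p^3))$, and therefore $2F/\Psi^2=1/p+\cO(k/p^4)$. The last term has a bounded integral over $\{S\ge1\}$. Finally $\int_{\sqrt E}^k\mathrm dt/p(t)=\operatorname{arcosh}(k/\sqrt E)=\log(k/\sqrt E)+\cO(1)$.
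\end{proof}

We shall also need the bound
\begin{equation}\label{sigma}
\sum_{m\ne n}\frac{\Psi_m(k)^2}{(m-n)^2}\le\frac CP\qquad(k\ge\sqrt E).
\end{equation}
If $|m-n|\le P^2/8$, then $|k^2-E_m|+E_m^{1/3}\ge P^2-4|m-n|\ge P^2/2$, so $\Psi_m(k)^2\le C/P$ by \eqref{H1}. The remaining terms add up to at most $C/P^2$, because $\Psi_m^2\le C$. This proves \eqref{sigma}.

\subsection{Two sum rules}
The restriction of $\Psi_{n+1}$ to $(-\infty,z_n)$ has $n-1$ zeros and vanishes at $z_n$. Hence $\lambda(z_n)=E+2$, and $0<\omega(k)<2$ for $k\ge\sqrt E$.

Fix such a $k$. Put $u(t):=u_n(k-t,k)$, $v:=-\lambda'(k)$ and $c_m:=\langle u,\Psi_m\rangle$. Hadamard's formula says that $u'(k-0)=-\sqrt v$. Green's formula on $(-\infty,k)$ then gives
\begin{equation}\label{cm}
c_m=\frac{\sqrt v\,\Psi_m(k)}{\lambda-E_m}.
\end{equation}
The function $u$ is normalized, lies in the form domain of $h$, and has energy $\lambda$. Thus $\sum c_m^2=1$ and $\sum(E_m-\lambda)c_m^2=0$. By \eqref{cm}, these identities read
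\begin{equation}\label{rules}
1-c_n^2=v\sum_{m\ne n}\frac{\Psi_m(k)^2}{(E_m-\lambda)^2},\qquad\qquad \frac{\Psi(k)^2}{\omega}=\sum_{m\ne n}\frac{\Psi_m(k)^2}{E_m-\lambda}.
\end{equation}

\subsection{The turning point}

\begin{lemma}\label{Lturn}
We have $c\le\omega_n(\sqrt{E_n})\le2-c$ for all $n$.
\end{lemma}

\begin{proof}
It suffices to treat large $n$. Take $k=\sqrt E$, $N:=\lfloor n^{1/3}\rfloor$ and $b_j:=\Psi_{n+j}(k)^2$. The relation $\sqrt{2m}\,\Psi_{m+1}=t\Psi_m-\Psi_m'$, with \eqref{H1} and \eqref{H3}, gives $|\Psi_{m+1}(k)-\Psi_m(k)|\le Cn^{-5/12}$ for $|m-n|\le N$. Hence $|b_j-b_0|\le C|j|n^{-1/2}$ for $|j|\le N$. In particular $b_{\pm1}\asymp b_0\asymp n^{-1/6}$.

The second rule in \eqref{rules} is $\sum_jb_j/(2j-\omega)=0$. By \eqref{H1} we have $b_j\le C|j|^{-1/2}$, so the terms with $|j|>N$ contribute $\cO(n^{-1/6})$. Pairing $j$ with $-j$, the terms with $2\le|j|\le N$ contribute
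$$b_0\sum_{j=2}^N\frac{2\omega}{4j^2-\omega^2}+\cO(Nn^{-1/2})=\cO(n^{-1/6}).$$
The term $j=-1$ is also $\cO(n^{-1/6})$. Therefore $b_1/(2-\omega)-b_0/\omega=\cO(n^{-1/6})$, which keeps $\omega$ away from $0$ and $2$.
\end{proof}

Since $\omega$ decreases, it follows that
\begin{equation}\label{gap}
|E_m-\lambda(k)|\ge c|m-n|\qquad(m\ne n,\ k\ge\sqrt E).
\end{equation}

\subsection{Proof of Theorem \ref{T1} i)}
Consider the reduced Green function
$$g(t,s):=\sum_{m\ne n}\frac{\Psi_m(t)\Psi_m(s)}{E_m-E},$$
and put $\Gamma(t,s):=g(t,s)/(\Psi(t)\Psi(s))$ and $Y(k):=\Gamma(k,k)$ for $t,s,k\ge\sqrt E$. By the second rule in \eqref{rules},
$$\frac1\omega-Y(k)=\frac\omega{\Psi(k)^2}\sum_{m\ne n}\frac{\Psi_m(k)^2}{(E_m-\lambda)(E_m-E)} .$$
All terms are non-negative, so \eqref{gap}, \eqref{sigma} and Lemma \ref{LH} give
\begin{equation}\label{Y}
0\le\frac1\omega-Y(k)\le C\omega e^{2S}.
\end{equation}
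Together with Lemma \ref{Lturn}, this shows that $Y(\sqrt E)=\cO(1)$.

Next we compute $Y$. By \eqref{H1}, $g(\cdot,s)$ lies in the form domain of $h$. It solves $(h-E)g=\delta_s-\Psi(s)\Psi$, where $\delta_s$ is the Dirac mass. Multiplying by $\Psi$ and integrating over $(t,\infty)$, we get
$$\Psi(t)\partial_tg(t,s)-\Psi'(t)g(t,s)=\Psi(s)\big(\mathbf 1_{t<s}-F(t)\big).$$
This means that $\partial_t\Gamma(t,s)=(\mathbf 1_{t<s}-F(t))/\Psi(t)^2$. As $\Gamma$ is symmetric, for $t>s$ we have
$$Y(t)-Y(s)=\big[\Gamma(t,t)-\Gamma(s,t)\big]+\big[\Gamma(t,s)-\Gamma(s,s)\big]=\int_s^t\frac{1-2F}{\Psi^2}.$$
By Lemma \ref{LH}, $Y(k)=I(k)-\log(k/\sqrt E)+\cO(1)$.

By \eqref{Sp} we have $\log(k/\sqrt E)\le C(1+S)$. So $1/\omega\ge Y\ge ce^{2S}$ once $S$ exceeds an absolute constant. As $\omega<2$, this gives $\omega\le Ce^{-2S}$ for all $k\ge\sqrt E$. The right side of \eqref{Y} is therefore bounded, which proves i). Finally, i) gives $1/\omega\le I+C\le Ce^{2S}$, so $\omega\asymp e^{-2S}$. \qed

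\section{Uniform asymptotics of the derivative and of the eigenfunctions}\label{S3}

We now prove the rest of Theorem \ref{T1}. By \eqref{cm}, $c_n>0$ and
$$v=c_n^2\,\frac{\omega^2}{\Psi(k)^2}\le\frac{\omega^2}{\Psi(k)^2}\le C\omega P,$$
where we used Lemma \ref{LH} and $\omega\asymp e^{-2S}$. The first rule in \eqref{rules}, with \eqref{gap} and \eqref{sigma}, now gives
$$0\le1-c_n^2\le Cv/P\le C\omega .$$
This proves ii). It also proves iii), since $\|u-\Psi\|^2=2(1-c_n)$. Part iv) follows on inserting the last two formulas of Lemma \ref{LH} into i) and ii). \qed

\section{Bulk states at a straight edge}\label{S4}

\subsection{Wave numbers of bulk states}
By Lemma \ref{Lturn} and Theorem \ref{T1}, there is an absolute $\delta_0>0$ such that for $\delta\le\delta_0$ and all $n$,
\begin{equation}\label{kd}
k_n(\delta)>\sqrt{E_n},\qquad 2S(k_n(\delta))=L+\cO(1),\qquad S(k_n(\delta))\ge L/4\ge1 .
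\end{equation}
By \eqref{Sp}, $\mathrm d\log S/\mathrm d\log p=p^3/(kS)\in[2,3]$. Hence $p(k_n(\delta))=p_n(L)(1+\cO(L^{-1}))$. Also by \eqref{Sp}, $L\asymp p_n(L)^3/(p_n(L)+\sqrt{E_n})$, so that
\begin{equation}\label{pL}
p_n(L)\asymp L^{1/2}+n^{1/6}L^{1/3}.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
Let $\delta\le\delta_0$. On $\{S\ge1\}$ the function $pe^{-2S}$ decreases, because its logarithmic derivative $k/p^2-2p$ is negative by \eqref{Sp}. Theorem \ref{T1} iv) and \eqref{kd} thus give
$$j_n(\delta)=2\delta\,p(k_n(\delta))\big(1+\cO(L^{-1})\big).$$
After decreasing $\delta_0$, this and \eqref{pL} prove both claims for $\delta\le\delta_0$.

For $\delta_0<\delta<2$ we must show that $j_n(\delta)\asymp n^{1/6}$. The lower bound follows from $j_n(\delta)\ge j_n(\delta_0)$. For the upper bound, note that $-k$ is a zero of the Hermite function $H_\nu$ of real order $\nu=(\lambda_n(k)-1)/2$. Elbert and Muldoon \cite{EM} proved that each real zero of $H_\nu$ has a completely monotonic derivative in $\nu$, and so is increasing and concave. Hence $\lambda_n$ is convex, and
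$$j_n(\delta)\le|\lambda_n'(z_n)|=\Psi_{n+1}'(z_n)^2\Big/\int_{-\infty}^{z_n}\Psi_{n+1}^2\le2\Psi_{n+1}'(z_n)^2 .$$
Since $\operatorname{Ai}$ changes sign, \eqref{H2} gives $\sqrt{E_{n+1}}-z_n\le Cn^{-1/6}$. By \eqref{H3}, the right side is $\cO(n^{1/6})$. \qed

\subsection{Proof of Theorem \ref{T3}}
The first claim is trivial for $\delta>\delta_0$. For $\delta\le\delta_0$ and $k>k_n(\delta)$, Theorem \ref{T1} iii) gives
$$\|u_n(\cdot,k)\|_{L^2(-\infty,s)}=F_n(k-s)^{1/2}+\cO(\sqrt\delta).$$
Since $F_n$ decreases, the claim follows by taking the supremum over $k$.

For fixed $n$, \eqref{Delta} and \eqref{kd} give $k_n(\delta)=\sqrt L+\frac{E_n\log L}{4\sqrt L}+\cO_n(L^{-1/2})$. Then $\tau:=k_n(\delta)-(1-\epsilon)\sqrt L$ satisfies $\tau^2=\epsilon^2L+\frac12\epsilon E_n\log L+\cO_n(1)$. As $F_n(\tau)\asymp_n\tau^{E_n-2}e^{-\tau^2}$ for large $\tau$, the second claim follows. \qed

\section{Bulk states at a rough edge}\label{S5}

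We write $\omega:=\omega_1$ and extend all functions by zero to $\R^2$. We assume $\delta\le c_0e^{-a^2}$ with $c_0$ small, so that $L$ is large and $a\le\sqrt L$. The constants $C$ do not depend on $c_0$. By Theorem \ref{T1}, and since $(x-k)^2\ge x^2+k^2$ for $k\le0\le x$,
\begin{equation}\label{om}
\omega(k)\asymp(1+k)e^{-k^2}\quad(k\ge0),\qquad \omega(k)\ge2+k^2\quad(k\le0).
\end{equation}

\subsection{Getting started}
Put $K:=-i\partial_y$ and $A:=\partial_x+x-K$. On the form domain $Q$ of $T$,
$$\mathfrak t[\psi]=\|A\psi\|^2+\int V|\psi|^2,\qquad \langle J\psi,\psi\rangle=-2\Re\langle A\psi,\psi\rangle,$$
where $\mathfrak t$ is the form of $T$. We write $\psi_k$ for the partial Fourier transform of $\psi$, seen as a function of $x$, and $g_k(x):=\Psi_1(x-k)$. The harmonic oscillator has spectral gap $2$. So the component $\psi_k^\perp$ of $\psi_k$ orthogonal to $g_k$ satisfies
\begin{equation}\label{perp}
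2\|\psi_k^\perp\|^2\le\|(A\psi)_k\|^2 .
\end{equation}
Since $\Omega\subset\{x>-a\}$ and $V\ge0$,
\begin{equation}\label{low}
\mathfrak t[\psi]\ge\int\omega(k+a)\|\psi_k\|^2\rd k\qquad(\psi\in Q).
\end{equation}
In particular $\ker T=\{0\}$. For normalized $\psi\in\Ran\dP_\delta$, \eqref{om} and \eqref{low} give
\begin{equation}\label{mass}
\int_{k+a<\sqrt L/2}(1+|k+a|)\|\psi_k\|^2\rd k\le C\delta^{3/4}.
\end{equation}

We replace $x$ by a function that is bounded on $\Omega$. Put $R:=\delta^{-3/4}$ and
$$\phi(x):=x\quad(x\le0),\qquad \phi(x):=\frac x{1+x/R}\quad(x\ge0),\qquad \phi_+:=\max(\phi,0).$$
Then $\phi\le R$, $0<\phi'\le1$, $|\phi''|\le2/R$ and $1-\phi'\le2\phi_+/R$. For $t>0$ put
$$f(t):=\sqrt{\log(1+1/t)},\qquad \Phi(t):=\phi(f(t)).$$
By \eqref{om}, $f(\omega(k))^2=k^2-\log k+\cO(1)$ for $k\ge1$. Consequently
\begin{equation}\label{fom}
\begin{gathered}
f(\omega(k))\le k_++C\quad(k\in\R),\qquad f(\omega(k))\le k\quad(k\ge C),\\
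f(\omega(k))\ge k-C\,\frac{\log 2k}k\quad(k\ge1).
\end{gathered}
\end{equation}

\subsection{Position as a function of the energy}

\begin{lemma}\label{Lpos}
Put $\varepsilon:=C(a+\log L)/\sqrt L$, with $C$ large enough. Every normalized $\psi\in\Ran\dP_\delta$ satisfies
$$-\varepsilon\le\big\langle(\Phi(T)-\phi(x))\psi,\psi\big\rangle\le a+C\sqrt\delta .$$
\end{lemma}

\begin{proof}
\emph{Step 1: from $x$ to $K$.} Put $Z:=\int\phi(k)\|\psi_k\|^2\rd k$. We have $|\phi(x)-\phi(k)-\phi'(k)(x-k)|\le(x-k)^2/R$. The linear term has expectation $\Re\langle A\psi,\phi'(K)\psi\rangle$, which is at most $\sqrt\delta$ in modulus. Also $\|(x-K)\psi\|^2\le1+\delta$. Hence
$$|\langle\phi(x)\psi,\psi\rangle-Z|\le3\sqrt\delta .$$

\emph{Step 2: operator monotonicity.} Let $G$ be $(1+T)^{-1}$, extended by zero to $L^2(\R^2)$. Let $G_0$ be the same operator for the straight edge $\{x>0\}$. We have
$$\langle G\chi,\chi\rangle=\sup_{\zeta\in Q}\big(2\Re\langle\chi,\zeta\rangle-\mathfrak t[\zeta]-\|\zeta\|^2\big).$$
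The form $\mathfrak t$ extends the form of the straight edge and satisfies \eqref{low}. Therefore
$$G_0\le G\le(1+\omega(K+a))^{-1}.$$
Now $\Phi(t)=\Theta(1/(1+t))$, where $\Theta(r):=\phi(\sqrt{-\log(1-r)})$. The maps $r\mapsto-\log(1-r)$ on $[0,1)$, and $r\mapsto\sqrt r$ and $r\mapsto r/(1+r/R)$ on $[0,\infty)$, are operator monotone \cite[Ch.~V]{Bh}. So $\Theta$ is operator monotone, and by continuity it is so on $[0,1]$. Moreover $\Theta\ge0$ and $\Theta(0)=0$. We apply $\Theta$ and keep only the first band of $G_0$:
\begin{equation}\label{sand}
\int\Phi(\omega(k))\,|\langle\psi_k,u_1(\cdot,k)\rangle|^2\rd k\le\langle\Phi(T)\psi,\psi\rangle\le\int\Phi(\omega(k+a))\|\psi_k\|^2\rd k .
\end{equation}

\emph{Step 3: upper bound.} By \eqref{fom}, $\Phi(\omega(k+a))\le\phi(k)+a$ when $k+a\ge\sqrt L/2$. For the other $k$, the same holds with the extra term $C(1+|k+a|)$. By \eqref{mass}, the right side of \eqref{sand} is at most $Z+a+C\delta^{3/4}$.

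\emph{Step 4: lower bound.} For $k\ge1$, \eqref{perp} and Theorem \ref{T1} iii) give
$$\|\psi_k\|^2-|\langle\psi_k,u_1(\cdot,k)\rangle|^2\le\|(A\psi)_k\|^2+C\omega(k)\|\psi_k\|^2 .$$
Put $\beta(k):=\log(2+k_+)/(1+k_+)$. By \eqref{om}, \eqref{fom} and $\Phi\le R$, the integrand on the left of \eqref{sand} is at least
$$\big(\phi(k)-C\beta(k)\big)\|\psi_k\|^2-R\|(A\psi)_k\|^2 .$$
This is also true for $k<1$, where the last expression is non-positive if $C$ is large. So the left side of \eqref{sand} is at least $Z-\delta^{1/4}-C\int\beta(k)\|\psi_k\|^2\rd k$. If $a\le\sqrt L/4$, the last integral is $\cO(\log L/\sqrt L)$ by \eqref{mass}. Otherwise it is $\cO(1)$, hence $\cO(a/\sqrt L)$.
\end{proof}

\subsection{A virial identity}
We first show that $A\psi$ is small to the right of the layer.

\begin{lemma}\label{Lw}
If $\psi\in\Ran\dP_\delta$ is normalized, then $\|\phi_+(x)A\psi\|\le C\sqrt{\delta/L}$.
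\end{lemma}

\begin{proof}
Put $w:=A\psi$ and $\xi:=T\psi$, so that $\|w\|\le\sqrt\delta$ and $\|\xi\|\le\delta$. We apply Lemma \ref{Lpos} to $\xi\in\Ran\dP_\delta$, and use $\phi_+\le\phi+a$ on $\Omega$:
$$\|\phi_+\xi\|^2\le R\langle\phi_+\xi,\xi\rangle\le R\big(\langle\Phi(T)\xi,\xi\rangle+(a+\varepsilon)\delta^2\big)\le C\delta^{5/4}\sqrt L .$$
On $\{x>0\}$ we have $A^*w=\xi$ in the sense of distributions. So $-w_k'+(x-k)w_k=\xi_k$ on $(0,\infty)$ for almost every $k$. The only square integrable solution is
\begin{equation}\label{wk}
w_k(x)=\int_x^\infty e^{((x-k)^2-(s-k)^2)/2}\,\xi_k(s)\rd s\qquad(x>0).
\end{equation}
Put $w_k^0(x):=w_k(0+)e^{-kx+x^2/2}$ for $0<x<k$, and $w_k^0(x):=0$ otherwise. For $0<x<k$, the difference $w_k(x)-w_k^0(x)$ is minus the integral over $(0,x)$ of the integrand in \eqref{wk}. In that integral, and in \eqref{wk} for $x\ge k$, we have $|s-k|=|x-k|+|s-x|$. Hence, for all $x>0$,
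$$|w_k(x)-w_k^0(x)|\le\int_0^\infty e^{-(x-s)^2/2}|\xi_k(s)|\rd s .$$
Since $\phi_+(x)\le\phi_+(s)+|x-s|$, Young's inequality gives
$$\|w_k^0\|\le\|w_k\|+C\|\xi_k\|,\qquad \|\phi_+(w-w^0)\|\le C(\|\phi_+\xi\|+\|\xi\|)\le C\sqrt{\delta/L}.$$

It remains to bound $\|xw^0\|$. On $(0,k)$ we have $e^{-kx}\le e^{-kx+x^2/2}\le e^{-kx/2}$. For $k\ge\sqrt L/2$ this gives
$$\|xw_k^0\|\le\frac Ck\|w_k^0\|\le\frac C{\sqrt L}\big(\|w_k\|+\|\xi_k\|\big).$$
For $0<k<\sqrt L/2$, \eqref{wk} gives
$$\|xw_k^0\|\le C|w_k(0+)|\le Ce^{k^2/2}\|\xi_k\|\le C\delta^{-1/8}\|\xi_k\| .$$
Squaring and integrating in $k$, we get $\|xw^0\|\le C\sqrt{\delta/L}+C\delta^{7/8}$.
\end{proof}

\begin{lemma}\label{Lvir}
If $\psi\in\Ran\dP_\delta$ is normalized, then
$$-\tfrac12\langle J\psi,\psi\rangle=\Re\langle T\psi,\phi(x)\psi\rangle+B[\psi]+\cO(\delta/\sqrt L),\qquad\text{where }0\le B[\psi]\le a\langle T\psi,\psi\rangle .$$
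\end{lemma}

\begin{proof}
Multiplication by $\phi(x)$ preserves $Q$. With $w:=A\psi$ we have $A(\phi\psi)=\phi w+\phi'\psi$. Therefore
$$\Re\langle T\psi,\phi\psi\rangle=\int\phi_+|w|^2-B[\psi]+\Re\langle w,\phi'\psi\rangle,\qquad B[\psi]:=\int_{x<0}|x|\big(|w|^2+V|\psi|^2\big).$$
The bounds on $B[\psi]$ hold because the integrand vanishes for $x<-a$. Lemma \ref{Lw} gives $\int\phi_+|w|^2\le C\delta/\sqrt L$ and $\|(1-\phi')w\|\le2\|\phi_+w\|/R\le C\delta^{5/4}$. Since $\Re\langle w,\psi\rangle=-\frac12\langle J\psi,\psi\rangle$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}\

\para{The current}
By Lemma \ref{Lpos}, we may write $\dP_\delta(\Phi(T)-\phi(x))\dP_\delta=\frac a2\dP_\delta+D$ with $\|D\|\le\frac a2+\varepsilon$. For $t\le\delta$ we have $t\Phi(t)=t\sqrt{|\log t|}+\cO(\delta^{3/2})$. For normalized $\psi\in\Ran\dP_\delta$, Lemma \ref{Lvir} thus gives
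$$-\tfrac12\big\langle\big(J+2T\sqrt{|\log T|}\big)\psi,\psi\big\rangle=\Big(B[\psi]-\frac a2\langle T\psi,\psi\rangle\Big)-\Re\langle T\psi,D\psi\rangle+\cO(\delta/\sqrt L).$$
The first two terms are at most $\frac a2\delta$ and $(\frac a2+\varepsilon)\delta$ in modulus. This proves i).

\para{Localization}
Let $\psi\in\Ran\dP_\delta$ be normalized, and put $k_\delta:=k_1(\delta)$. By \eqref{perp},
\begin{equation}\label{tail}
\int_{x<s-a}|\psi|^2\le2\int F_1(k+a-s)\|\psi_k\|^2\rd k+\delta .
\end{equation}
By \eqref{om}, $F_1(r-1)/\omega(r)\asymp e^{2r}(1+r)^{-2}$ for $r\ge0$, and this ratio is bounded for $r\le0$. As $F_1$ is log-concave, it follows for $r\le k_\delta$ and $s\ge1$ that
$$\frac{F_1(r-s)}{F_1(k_\delta-s)}\le\frac{F_1(r-1)}{F_1(k_\delta-1)}\le C\,\frac{\omega(r)}\delta .$$
For $r\ge k_\delta$ the left side is at most $1$. Also $\delta\le CF_1(k_\delta-1)\le CF_1(k_\delta-s)$. Inserting these bounds into \eqref{tail} with $r=k+a$, and using \eqref{low}, we obtain ii).

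\para{Absolute continuity}
As in \cite{DBP}, the conjugate operator is the coordinate along the edge. Fix $0<\tau<c_0e^{-a^2}$. Let $\psi$ be normalized, with spectral support for $T$ in $[\tau-\eta,\tau+\eta]$, where $\eta$ is small. Take $\delta=\tau+\eta$. Lemma \ref{Lpos} gives
$$\langle\phi(x)\psi,\psi\rangle\ge\Phi(\delta)-a-C\sqrt\delta\ge\sqrt L-a-C\sqrt\delta .$$
Since $\|T\psi-\tau\psi\|\le\eta$ and $B[\psi]\ge0$, Lemma \ref{Lvir} yields
$$-\tfrac12\langle J\psi,\psi\rangle\ge\tau(\sqrt L-a)-C\delta/\sqrt L-\eta(R+a).$$
Now $\sqrt L-a\ge(L-a^2)/(2\sqrt L)\ge|\log c_0|/(2\sqrt L)$. Choose $c_0$ small, and then $\eta$ small depending on $\tau$. The right side is then positive. This is a strict Mourre estimate near $\tau$ for $i[T,-y]=-J$.

The group $e^{isy}$ preserves $Q$, and $T_s:=e^{-isy}Te^{isy}$ equals $T+sJ+s^2$ in the form sense. Since $J(1+T)^{-1/2}$ is bounded, the resolvent of $T_s$ is norm analytic in $s$. Hence $T$ is of class $C^2(y)$. A semibounded operator of this class has purely absolutely continuous spectrum on any open interval near each point of which a strict Mourre estimate holds \cite[Sections 7.2 and 7.4]{ABG}. Together with $\ker T=\{0\}$, this proves the second assertion of iii).

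\para{Absence of gaps}
Since $G_0\le G\le1$ and $\|G_0\|=1$, the point $0$ is in the spectrum of $T$. It is not isolated, since it is not an eigenvalue. Suppose that $\mu\in(0,c_0e^{-a^2})$ is in the resolvent set. Let $\tau>0$ be the largest point of the spectrum below $\mu$, and put $W:=(\mu-T)^{-1}$. By unitary equivalence,
$$(\mu-\tau)^{-1}\ge(\mu-T_s)^{-1}=W+sWJW+\cO_\mu(s^2),$$
where the last constant may also depend on the edge. We test this on normalized vectors $\psi_j$ with spectral support in $[\tau-1/j,\tau]$. Then $\langle W\psi_j,\psi_j\rangle\to(\mu-\tau)^{-1}$. The Mourre estimate gives $\limsup_j\langle JW\psi_j,W\psi_j\rangle<0$. For small $s<0$ this is a contradiction. \qed

\subsection{Proof of Proposition \ref{P5}}
For i) and ii) take $\Omega=\{x>-a\}$ and $V=\alpha\mathbf 1_{(-1,0)}(x)$, with $0<\alpha\le1$. This edge is translation invariant. Let $\mu(k)$ be the lowest band function of $T$, and put $\rho(k):=\int_{-1}^0g_k^2$. For $k+a\ge1$,
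\begin{equation}\label{mu}
\tfrac12\alpha\rho(k)\le\mu(k)\le C\big(\omega(k+a)+\alpha\rho(k)\big).
\end{equation}
The lower bound follows from \eqref{perp} and $\int_{-1}^0|\psi_k|^2\ge\frac12\rho(k)|\langle\psi_k,g_k\rangle|^2-\|\psi_k^\perp\|^2$. The upper bound follows from the trial function $u_1(\cdot+a,k+a)$ and Theorem \ref{T1} iii).

i) Let $k_0$ be large and put $\alpha:=\omega(k_0+a)/\rho(k_0)$. Since $\rho(k)\asymp e^{-k^2}/k$ for $k\ge1$, we have $\alpha\le1$, and \eqref{mu} gives $\mu\asymp\alpha\rho$ on $[k_0,k_0+1]$. By the mean value theorem for $\log\mu$, this interval contains a point $k_*$ where $\mu'/\mu=-2k_0+\cO(1)$. Put $\delta:=\mu(k_*)$. Then $\sqrt L=k_0+a+\cO(1)$, so
$$\mu'(k_*)+2\delta\sqrt L=(2a+\cO(1))\delta .$$
States of this band with wave numbers just above $k_*$ lie in $\Ran\dP_\delta$, and they prove the claim.

ii) Take $\alpha:=M\omega(a-M)$, where $M$ is a large absolute constant and $a$ is large. By \eqref{mu},
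$$\mu(-M)\le C\alpha\big(M^{-1}+\rho(-M)\big)<\tfrac12\alpha\rho(0)\le\mu(0).$$
So $\mu'>0$ somewhere in $(-M,0)$. On this interval $\mu\le C\alpha\le e^{-a^2+Ca}$.

iii) On a disc, in the symmetric gauge, the operator acts on radial functions as $-\Delta+r^2/4$. For the radius $\sqrt2$, the lowest radial Dirichlet eigenvalue is $3$, with eigenfunction $(1-r^2/2)e^{-r^2/4}$. This eigenvalue increases continuously to $+\infty$ as the radius decreases to $0$. It therefore suffices to add to $\{x>0\}$ disjoint discs of suitable radii, centred on the line $x=-3/2$. \qed

\end{document}
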